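# The optimal log-Sobolev inequality under Ollivier curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salez and Youssef conjectured that a reversible Markov chain with Ollivier curvature $\kappa>0$ and non-zero transition probabilities at least $1/d$ satisfies $\kappa\,t_{\rm LS}=O(\log d)$, where $t_{\rm LS}$ is the inverse log-Sobolev constant. Münch disproved this with weighted chains for which $\kappa\,t_{\rm LS}\gtrsim\sqrt d\log d$. We show that the true worst case is of order $d$. More generally, we determine up to universal constants the largest possible $t_{\rm LS}$ under given bounds on curvature, sparsity and diameter. The conjecture also fails for simple random walks on $d$-regular simple graphs, where the worst case is of order exactly $\sqrt d\log d$. Both orders are the same for the modified log-Sobolev constant.

## 1. Introduction

Let $p$ be an irreducible transition matrix on a finite set $X$ with $|X|\ge2$, reversible with respect to a probability measure $\pi$. Put $\Delta=p-I$, $P_t=e^{t\Delta}$, and
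$$\mathcal E(f,g)=-\pi(f\Delta g)=\tfrac12\sum_{x,y}\pi(x)p(x,y)(f(y)-f(x))(g(y)-g(x)).$$
Write $\mathcal E(f)=\mathcal E(f,f)$ and $\operatorname{Ent}(f)=\pi(f\log f)-\pi(f)\log\pi(f)$. Let $t_{\rm LS}=1/\alpha_{LSI}$ and $t_{\rm MLS}$ be the smallest constants such that, for all $f>0$,
$$\operatorname{Ent}(f)\le t_{\rm LS}\,\mathcal E(\sqrt f),\qquad \operatorname{Ent}(f)\le t_{\rm MLS}\,\mathcal E(f,\log f).$$
It is classical that $4t_{\rm MLS}\le t_{\rm LS}$.

Write $x\sim y$ if $x\ne y$ and $p(x,y)>0$. Diameters and Lipschitz constants refer to the resulting graph distance $\rho$. The chain has *sparsity at most $d$* if all non-zero entries of $p$ are at least $1/d$. Its *Ollivier curvature* $\kappa$ is the largest number such that $\operatorname{Lip}(P_tf)\le e^{-\kappa t}\operatorname{Lip}(f)$ for all $f$ and all $t\ge0$. By [MW], $\kappa=\min_{x\sim y}\kappa(x,y)$, where
$$\kappa(x,y)=\min\{\Delta f(x)-\Delta f(y):\ \operatorname{Lip}(f)\le1,\ f(y)-f(x)=1\}.\tag{1}$$
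Throughout, $c$, $C$ and the constants implicit in $\lesssim,\gtrsim,\asymp$ are positive and universal.

### Previous results

Peres and Tetali conjectured that $\kappa\,t_{\rm MLS}\lesssim1$, and Münch [M1] disproved this. Salez and Youssef [SY] proved that $t_{\rm LS}\le15\,t_{\rm MLS}\log d$. They conjectured that $\kappa\,t_{\rm LS}\lesssim\log d$, and proved the analogue for Bakry–Émery curvature.

Münch [M2] disproved their conjecture using birth–death chains with $\kappa\asymp1/d$, diameter $\asymp\sqrt d$, and
$$\kappa\,t_{\rm LS}\gtrsim\sqrt d\log d,\qquad\text{hence}\qquad \kappa\,t_{\rm MLS}\gtrsim\sqrt d .$$

For chains with $\kappa\ge0$ and diameter $D$, the best general upper bounds we know of are
$$t_{\rm LS}\lesssim \frac{d^2}{\kappa},\qquad t_{\rm LS}\lesssim dD^2,\qquad t_{\rm LS}\lesssim\frac{D\log d}{\kappa}.\tag{2}$$
The first follows from [M1, Theorem 6.6] and the discussion after it. The second is also from [M1]. The third is recorded in [M2], with an explanation due to Salez. Thus the worst case of $\kappa\,t_{\rm LS}$ was known to lie between $\sqrt d\log d$ and $d^2$. Related recent work, not used here, concerns log-Harnack inequalities [DLZ1] and polynomial volume growth [BCH, DLZ2].

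### New results

For $K>0$ define
$$T(K,d,D)=\frac RK\log(1+dKR),\qquad R=\min\{D,K^{-1/2}\}.$$
For $K=0$ put $R=D$ and $T(0,d,D)=dD^2$. In all cases $T\le dR^2$.

**Theorem 1 (the optimal bound).**

(a) *Every chain with curvature at least $K\ge0$, sparsity at most $d$ and diameter at most $D$ satisfies $t_{\rm LS}\le2176\,T(K,d,D)$. In particular, if $\kappa>0$, then*
$$t_{\rm LS}\le2176\,\frac{\log(1+d\sqrt\kappa)}{\kappa^{3/2}}\le 2176\,\frac d\kappa.\tag{3}$$

(b) *For all $0\le K\le\frac18$, $d\ge8$ and $D\ge1$, some lazy birth–death chain with curvature at least $K$, sparsity at most $d$ and diameter at most $D$ satisfies $t_{\rm LS}\ge c\,T(K,d,D)$.*

Part (a) implies all three bounds in (2) and improves the first by a factor $d$. The lower bound of [M2] is the case $K=1/d$, $D\asymp\sqrt d$ of part (b).

**Theorem 2 (all chains).** *For all sufficiently large $d$, with suprema over chains of sparsity at most $d$,*
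$$\sup\kappa\,t_{\rm LS}\asymp\sup\kappa\,t_{\rm MLS}\asymp d.$$

**Theorem 3 (regular graphs).** *For all sufficiently large integers $d$, with suprema over simple random walks on finite connected $d$-regular simple graphs,*
$$\sup\kappa\,t_{\rm LS}\asymp\sup\kappa\,t_{\rm MLS}\asymp\sqrt d\,\log d.$$

So both conjectures fail by a power of $d$ even when $\pi$ is uniform and all non-zero transition probabilities are equal.

### Two tools

For $\emptyset\ne A\subsetneq X$, let $\lambda(A)$ be the minimum of $\mathcal E(\phi)/\pi(\phi^2)$ over non-zero $\phi$ vanishing outside $A$. Hermon and Peres [HP, Theorem 1.2] proved that
$$t_{\rm LS}\le17\max_{0<\pi(A)\le1/2}\frac{\log(1/\pi(A))}{\lambda(A)}.\tag{4}$$
We also use the concavity inequality
$$\log(1+rt)\le r\log(1+t)\qquad(r\ge1,\ t\ge0),\tag{5}$$
which is reversed for $0\le r\le1$.

## 2. The upper bound

We start with two standard facts.

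**Lemma 4.** *If $\kappa\ge0$, then $Q=I+\frac12\Delta$ maps 1-Lipschitz functions to 1-Lipschitz functions. For simple random walk on a $d$-regular graph, $d\kappa$ is an integer.*

*Proof.* The 1-Lipschitz functions vanishing at a base point form a polytope. At an extreme point $f$, the edges with $|f(x)-f(y)|=1$ form a connected spanning subgraph. Indeed, otherwise $f$ could be shifted slightly, in either direction, on a component avoiding the base point. So extreme points are integer-valued. The minimum in (1) is taken over a face of this polytope, which proves the second claim.

For the first claim we may assume, by convexity, that $f$ is integer-valued. Let $x\sim y$. If $f(y)-f(x)=1$, then $Qf(y)-Qf(x)\le1$ by (1). Otherwise $f(y)-f(x)\le0$, and the same bound follows from $|\Delta f|\le1$. ∎

For a probability measure $\nu$ on $X$, define
$$W(\nu)=\max_{\operatorname{Lip}(h)\le1}|\nu(h)-\pi(h)|,\qquad b(\nu)=\max_{\operatorname{Lip}(h)\le1}|\nu(\Delta h)|.$$
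The next inequality is the main step. The function $g$ in its proof is a discounted variant of the one in Münch's Laplacian separation principle [M1]. The discount lets us control its minimum and its mean simultaneously.

**Proposition 5.** *Assume that $\kappa\ge0$ and that the sparsity is at most $d$. If $\nu(A)=1$ and $\pi(A)\le\frac12$, then*
$$\log\frac1{\pi(A)}\le8\,W(\nu)\log\bigl(1+8d\,b(\nu)\bigr).$$

*Proof.* Write $W=W(\nu)$ and $b=b(\nu)$. Both are positive, because $\nu\neq\pi$ and the stationary distribution is unique. Put $\beta=b/W$ and $\gamma=(1+\beta/2)^{-1}$.

*Step 1: a fixed point.* Define
$$Sh(x)=\min_{z\in A}\bigl(h(z)+\rho(z,x)\bigr).$$
The map $h\mapsto S(\gamma Qh)$ is a $\gamma$-contraction in the supremum norm. It preserves the closed set of non-negative 1-Lipschitz functions, so it has a fixed point $g$ in that set.

If $h$ is 1-Lipschitz, then $Sh\ge h$, with equality on $A$. By Lemma 4 this applies to $h=\gamma Qg$. Hence $g\ge\gamma Qg$, with equality on $A$. Equivalently,
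$$\Delta g\le\beta g\ \text{ on }X,\qquad\Delta g=\beta g\ \text{ on }A.\tag{6}$$
Moreover,
$$\text{every }x\notin A\text{ has a neighbour }y\text{ with }g(y)=g(x)-1.\tag{7}$$
To see this, take the first step of a geodesic from $x$ to a point $z\in A$ attaining the minimum that defines $g(x)$.

*Step 2: the mean of $g$.* Since $\nu(A)=1$, (6) gives $\beta\nu(g)=\nu(\Delta g)\le b$. Thus $\nu(g)\le W$, and therefore $\pi(g)\le2W$.

*Step 3: exponential tilting.* Let $\theta=2\log(1+8db)$, $u=e^{-\theta g}$ and $\psi(t)=e^t-1-t\ge0$. By (6) and (7),
$$\frac{\Delta u(x)}{u(x)}=-\theta\Delta g(x)+\sum_yp(x,y)\,\psi\bigl(\theta(g(x)-g(y))\bigr)\ge-\theta\beta g(x)+\frac{\psi(\theta)}d\mathbf 1_{A^c}(x).$$
We have $\pi(\Delta u)=0$. Also $\pi(gu)\le\pi(g)\pi(u)$, because $u$ is a decreasing function of $g$. Hence
$$\frac{\psi(\theta)}d\,\pi(u\mathbf 1_{A^c})\le\theta\beta\,\pi(g)\pi(u)\le2\theta b\,\pi(u).$$
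The inequality $e^\theta-1\ge\theta e^{\theta/2}$ gives $\psi(\theta)\ge8db\,\theta$. So $\pi(u\mathbf 1_{A^c})\le\frac14\pi(u)$. Using $u\le1$ and Jensen's inequality, we obtain
$$\pi(A)\ge\pi(u\mathbf 1_A)\ge\tfrac34\pi(u)\ge\tfrac34e^{-2\theta W}.$$
Finally $\sqrt{\pi(A)}\le\frac34$, so $\sqrt{\pi(A)}\ge\frac43\pi(A)\ge e^{-2\theta W}$. This is the claim. ∎

**Proof of Theorem 1(a).** Fix $A$ with $0<\pi(A)\le\frac12$, and put $\lambda=\lambda(A)$ and $L=\log(1/\pi(A))$. Since $17\cdot128=2176$, by (4) it suffices to prove $L\le128\lambda T$.

Let $\phi\ge0$ attain $\lambda(A)$. Then $\Delta\phi=-\lambda\phi$ on $A$, and $\Delta\phi\ge0$ outside $A$. Applying the Lipschitz contraction to an eigenfunction shows that the spectral gap is at least $K$. By Cauchy–Schwarz, $\operatorname{Var}_\pi(\phi)\ge(1-\pi(A))\pi(\phi^2)$. Hence $\lambda\ge K/2$.

*Case $R=D$.* Normalize $\pi(\phi)=1$ and take $\nu=\phi\pi$. The function $\eta=\phi+\Delta\phi/\lambda$ is also a probability density with respect to $\pi$. For 1-Lipschitz $h$, reversibility gives
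$$|\nu(\Delta h)|=\lambda\,|\pi(h\eta)-\pi(h\phi)|\le\lambda D.$$
Thus $b(\nu)\le\lambda D$, and clearly $W(\nu)\le D$. Proposition 5 gives
$$L\le8D\log(1+8d\lambda D)\le64\lambda T.$$
The last step uses (5) with $r=8\lambda/K$ if $K>0$, and $\log(1+t)\le t$ if $K=0$.

*Case $R=K^{-1/2}$.* Normalize $\pi(\phi^2)=1$ and take $\nu=\phi^2\pi$. For 1-Lipschitz $h$, Cauchy–Schwarz gives
$$|\nu(\Delta h)|\le\tfrac12\sum_{x,y}\pi(x)p(x,y)\,|\phi(x)-\phi(y)|\,(\phi(x)+\phi(y))\le\sqrt{2\lambda}.$$
So $b(\nu)\le\sqrt{2\lambda}$. The identity $\pi(h)-\nu(h)=\int_0^\infty\nu(\Delta P_th)\,dt$ then gives $W(\nu)\le\sqrt{2\lambda}/K$. (This is a transport–information inequality, as in [FS].) By Proposition 5, and (5) with $r=8\sqrt{2\lambda/K}$,
$$L\le\frac{8\sqrt{2\lambda}}K\log\bigl(1+8d\sqrt{2\lambda}\bigr)\le\frac{128\lambda}{K^{3/2}}\log(1+d\sqrt K)=128\lambda T.$$

To obtain (3), take $K=\kappa$ and $D$ large. ∎

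## 3. Birth–death chains

All our lower bounds use the following test functions.

**Lemma 6.** *Consider a birth–death chain on $\{1,\dots,N\}$. Let $n<N$, $A=\{1,\dots,n\}$ and $L=\log(1/\pi(A))$. Suppose that, for some $a,m>0$, we have $p(k,k+1)\le a$ and $m\le\pi(k)\le8m$ for all $k\in A$. Then*
$$t_{\rm LS}\ge\frac{n^2L}{24a},\qquad\text{and, if }L\ge3,\qquad t_{\rm MLS}\ge\frac{n^2\min\{L,n^2\}}{2432\,a}.$$

*Proof.* Let $\phi(k)=(n+1-k)_+$. Then $\mathcal E(\phi)\le8amn$ and $\pi(\phi^2)\ge mn^3/3$. Since $\phi$ vanishes outside $A$, Jensen's inequality gives $\operatorname{Ent}(\phi^2)\ge L\,\pi(\phi^2)$. This proves the first bound.

For the second, let $f=\phi^3$ on $A$ and $f=e^{-L}$ outside $A$. For $j\ge2$ we have $(j^3-(j-1)^3)\cdot3\log\frac j{j-1}\le18j$. Including the edge $\{n,n+1\}$, we get
$$\mathcal E(f,\log f)\le8am\,(18n^2+L).$$
The probability measure $\mu=f\pi/\pi(f)$ satisfies $\mu(A)\ge\frac12$, because $\pi(f\mathbf 1_A)\ge\pi(A)\ge\pi(f\mathbf 1_{A^c})$. Jensen's inequality on $A$ and on $A^c$ gives
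$$\frac{\operatorname{Ent}(f)}{\pi(f)}\ge\mu(A)\log\frac{\mu(A)}{\pi(A)}+\mu(A^c)\log\frac{\mu(A^c)}{\pi(A^c)}\ge\frac L2-\log2\ge\frac L4.$$
Since $\pi(f)\ge mn^4/4$, we conclude that $t_{\rm MLS}\ge n^4L/\bigl(128a(18n^2+L)\bigr)$, which implies the claim. ∎

As in [M2], we join a fast region of nearly constant measure to a slow region in which the measure varies exponentially. Here the length, the curvature and the smallest rate are independent parameters.

Let $n\ge1$ be an integer and suppose that
$$1/d\le\varepsilon n^2\le1/8.\tag{8}$$
Put $a_k=\varepsilon n^2$ for $k\le n$, and $a_k=1/d$ for $k>n$. On $\{1,\dots,2n\}$ define
$$p(k,k-1)=a_k\quad(k\ge2),\qquad p(k,k+1)=a_k+\varepsilon(2n-k)\quad(k\le2n-1),$$
and put the remaining mass on the diagonal. The probability of moving is at most $4\varepsilon n^2\le\frac12$. So the chain is lazy and has sparsity at most $d$.

*Curvature.* For the edge $(k,k+1)$, the minimum in (1) is attained by $f(j)=j$. Hence $\kappa(k,k+1)=v_k-v_{k+1}$, where $v_k=p(k,k+1)-p(k,k-1)$ and missing transitions count as zero. At interior points $v_k=\varepsilon(2n-k)$. The value $v_1$ is larger than this expression and $v_{2n}$ is smaller. Therefore $\kappa\ge\varepsilon$.

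*Invariant measure.* For $k<n$ we have $1\le\pi(k+1)/\pi(k)\le1+2/n$. Thus on $A=\{1,\dots,n\}$,
$$\pi(1)\le\pi(k)\le\pi(n)\le e^2\pi(1).$$
So Lemma 6 applies with $m=\pi(1)$ and $a=3\varepsilon n^2$.

Let $\sigma=\log(1+d\varepsilon n)$. For $0\le i<n$, detailed balance and the reverse of (5) give
$$\frac{\pi(n+i+1)}{\pi(n+i)}\ge1+d\varepsilon(n-i)\ge e^{\sigma(n-i)/n}.$$
Hence $\pi(n+j)\ge e^{\sigma j/2}\pi(n)$ for $1\le j\le n$. Since $\pi(A)\le n\pi(n)$, the AM–GM inequality yields
$$\frac1{\pi(A)}\ge\frac{\pi(A^c)}{\pi(A)}\ge\frac1n\sum_{j=1}^ne^{\sigma j/2}\ge e^{\sigma n/4}.$$
Consequently
$$L\ge\frac n4\log(1+d\varepsilon n),\qquad t_{\rm LS}\ge\frac{n\log(1+d\varepsilon n)}{288\,\varepsilon}.\tag{9}$$

**Proof of Theorem 1(b).** Take $n=\max\{1,\lfloor R/3\rfloor\}$ and $\varepsilon=\max\{K,1/(dn^2)\}$. Then (8) holds, $R/6\le n\le R$, and the diameter $2n-1$ is at most $D$.

If $\varepsilon=K$, then (9) and (5) give $t_{\rm LS}\gtrsim T$. Otherwise (9) gives
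$$t_{\rm LS}\gtrsim dn^3\log(1+1/n)\gtrsim dR^2\ge T.\qquad∎$$

**Proof of Theorem 2.** By (3) and $4t_{\rm MLS}\le t_{\rm LS}$, it remains to find a chain with $\kappa\,t_{\rm MLS}\gtrsim d$. Let $d\ge192$, take any integer $n\ge d$, and set $\varepsilon=1/(8n^2)$. By (9),
$$L\ge\frac n4\log\Bigl(1+\frac d{8n}\Bigr)\ge\frac d{64}\ge3.$$
Lemma 6 gives $\kappa\,t_{\rm MLS}\ge\varepsilon\,t_{\rm MLS}\gtrsim\min\{L,n^2\}\ge d/64$. ∎

## 4. Regular graphs

The upper bound in Theorem 3 is now short. If a $d$-regular graph has $\kappa>0$, then $\kappa\ge1/d$ by Lemma 4. The function $t\mapsto\log(1+dt)/t$ is decreasing, so (3) gives
$$4\kappa\,t_{\rm MLS}\le\kappa\,t_{\rm LS}\le2176\sqrt d\,\log(1+\sqrt d).$$
It remains to construct $d$-regular graphs with $\kappa\ge1/d$ and $t_{\rm MLS}\gtrsim d^{3/2}\log d$.

### 4.1 Pairings and regularization

A *move* of a vertex is a step to one of its neighbours. A *pairing* for an edge $xy$ matches some moves of $x$ bijectively with some moves of $y$. Each unmatched move is paired with the other vertex standing still. A pair ending at $(x',y')$ has *gain* $1-\rho(x',y')$, and the gain of the pairing is the sum over all its pairs.

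If $f$ is admissible in (1), then
$$\sum_{x'\sim x}(f(x')-f(x))-\sum_{y'\sim y}(f(y')-f(y))=\sum_{\text{pairs}}\bigl(1-(f(y')-f(x'))\bigr),$$
which is at least the gain of the pairing. So a $d$-regular graph in which every edge has a pairing of gain at least 1 satisfies $\kappa\ge1/d$.

We use the following observations repeatedly.

- An unmatched move has gain at least $-1$.
- The unmatched moves $x\to y$ and $y\to x$ have gain 1 each, as does a matched pair of moves to a common neighbour.
- Hence, if $xy$ lies in a clique with $r$ vertices, the moves inside that clique can be paired with total gain $r$.

**Lemma 7.** *Let $G$ be a connected graph with maximum degree $M\ge1$. Suppose that every edge $xy$ has a pairing of gain at least $1+|\deg x-\deg y|$. For every integer $d\ge4M+2$, there is a connected $d$-regular simple graph $G^*$ with $\kappa\ge1/d$, obtained from disjoint copies of $G$ by adding edges between copies of the same vertex.*

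*Proof.* Let $N\in\{d+1,d+2\}$ be even. Decompose the complete graph on $\{1,\dots,N\}$ into $N-1$ perfect matchings, and let $F_x$ be the union of the first $d-\deg x$ of them. On $V(G)\times\{1,\dots,N\}$, join $(x,i)$ to $(y,i)$ if $x\sim y$, and join $(x,i)$ to $(x,j)$ if $ij\in F_x$. This graph $G^*$ is $d$-regular.

Any two vertices of $F_x$ have at least $2(d-M)-N\ge d-2M-2>0$ common neighbours. So each $F_x$ has diameter at most 2, and $G^*$ is connected.

For an edge $(x,i)(y,i)$, use the given pairing on the $G$-moves. Match the moves common to $F_x$ and $F_y$, with gain 0. Exactly $|\deg x-\deg y|$ moves remain, so the total gain is at least 1.

For an edge $(x,i)(x,j)$, let $q\ge d-2M-2$ be the number of common neighbours. These and the edge itself give gain $q+2$. Match identical $G$-moves, and match the remaining $F_x$-moves arbitrarily. Each of these $d-1-q$ pairs ends in a single fibre, so has gain at least $-1$. The total gain is at least $2q+3-d\ge d-4M-1\ge1$. ∎

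### 4.2 The construction

We build a graph $G$ with $2n+1$ levels. On the first $n$ levels, the number of edges from a vertex to adjacent levels is of order $n^2$. The later levels grow factorially in size.

**Parameters.** Fix $n\ge4$ and put
$$s=20n^2,\qquad s_j=4(n+2-j)\quad(1\le j\le n),\qquad s_{n+1}=0.$$
Define $w_{n+1},w_n,\dots,w_1$ by
$$w_{n+1}=s-1,\qquad w_n=s,\qquad w_{k+1}-w_{k-1}=\delta_k:=s_1+2(n-k)\quad(2\le k\le n),$$
and put $w_0=0$. Each $\delta_k$ is even and lies in $(0,6n]$. Hence
$$16n^2\le s-1-3n^2\le w_k\le s\qquad(1\le k\le n+1).$$
Set $\ell_1=w_1-1$, and
$$\ell_k=2s-2+s_1-w_{k-1}-w_{k+1}\qquad(2\le k\le n).$$
For $2\le k\le n$, the number $\ell_k$ is even and satisfies
$$0<\ell_k\le8n^2,\qquad0\le w_k-1-\ell_k\le\min\{w_{k-1},w_{k+1}\}.\tag{10}$$
The last inequality holds because $\ell_k+w_{k\pm1}\ge s$.

**Building blocks.** We define graphs $H_0,\dots,H_n$. The vertex set of $H_j$ is $U_j\sqcup E_j$, where $E_j$ is a family of 2-element subsets of $U_j$.

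- Let $U_0=V_1\sqcup\dots\sqcup V_n$ with $|V_k|=w_k$. Put an $\ell_k$-regular graph on $V_k$: a clique for $k=1$, and a circulant graph for $k\ge2$. Join every vertex of $V_k$ to every vertex of $V_{k+1}$, for $k<n$. Let $E_0$ consist of all 2-element subsets of $V_n$.
- For $j\ge1$, let $U_j$ be the disjoint union of two cliques of size $s_j$, called its *sides*. Let $E_j$ consist of the sets $\{u,v\}$ with $u,v$ on opposite sides.
- In every $H_j$, join each $\{u,v\}\in E_j$ to $u$, to $v$, and to all other members of $E_j$ that it intersects.

**The graph $G$.** Its vertices are the sequences $x=(x_0,\dots,x_n)$ with $x_j\in V(H_j)$ such that
$$x_j\in E_j\ \Longrightarrow\ x_{j-1}\in E_{j-1}\qquad(1\le j\le n).$$
Two vertices $x,y$ are adjacent if they differ in exactly one coordinate $j$ and one of the following holds:

- $x_j\sim y_j$ in $H_j$ (an *ordinary* edge);
- $j\ge2$, $x_{j-1}\in U_{j-1}$, and $x_j,y_j$ lie on opposite sides of $U_j$ (a *switch*).

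The switches keep the degree almost constant on the later levels.

**Levels.** The level of $x$ is $k$ if $x_0\in V_k$. It is $n+1+j$ if $j$ is the largest index with $x_j\in E_j$. A move changes the level by at most one. The numbers of upward and downward moves are as follows.

| Level | Upward moves | Downward moves |
|---|---|---|
| $k$, for $1\le k\le n$ | $w_{k+1}$ | $w_{k-1}$ |
| $n+1+j$, for $0\le j\le n$ | $s_{j+1}$ | $2$ |

Every vertex has an upward path to the top level. That level is the Cartesian product of the connected graphs induced on $E_0,\dots,E_n$. So $G$ is connected.

**Degrees.** A coordinate $x_j\in U_j$ with $j\ge1$ has $s_j-1$ moves within its side. It also has $s_j$ switches or $s_j$ upward moves, except when $j=1$ and $x_0\in U_0$. A coordinate $x_j\in E_j$ has $2s_j-2$ moves within $E_j$ if $j\ge1$, and $2s-4$ if $j=0$. A coordinate $x_0\in V_k$ with $k\ge2$ has $2s-2+s_1$ moves. Put
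$$M=2s-2+\sum_{j=1}^n(2s_j-1)\le51n^2.$$
Then the degree is $M$ on levels $2,\dots,n$, and $M-j$ on level $n+1+j$. On level 1 it is $M-r_0$, where
$$0\le r_0=2s-1+s_1-w_1-w_2\le8n^2.$$

### 4.3 The curvature of $G$

**Lemma 8.** *Every edge $xy$ of $G$ has a pairing of gain at least $1+|\deg x-\deg y|$.*

*Proof.* Let $x,y$ differ in coordinate $j$. Whenever the same move in another coordinate is available at both $x$ and $y$, match these two moves; call such pairs *parallel*. If $xy$ is ordinary, a parallel pair ends at an ordinary edge and has gain 0. We now pair the remaining moves.

*Edges between levels.* Let $x$ be the lower endpoint.

**Case 1: levels $k$ and $k+1\le n$.** Only moves in coordinate 0 remain. The $\ell_{k+1}+1$ moves of $x$ to $y_0$, or to a neighbour of $y_0$ in $V_{k+1}$, give gain 1 each.

Match the other $w_{k+1}-1-\ell_{k+1}$ upward moves of $x$ with distinct upward moves of $y$, with gain 0. This is possible by (10); if $k+1=n$, match the move to $v$ with the move to $\{y_0,v\}$. Leave the other upward moves of $y$ unmatched. The gain so far is at least $w_{k+1}-w_{k+2}$.

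Symmetrically, the downward moves of $y$, together with the moves of $x$ within $V_k$ and downward, give gain at least $w_k-w_{k-1}$. This includes $k=1$, since $V_1$ is a clique.

For $k\ge2$, the total is at least $\delta_k-\delta_{k+1}=2$, and the degrees agree. For $k=1$, it is at least $w_2-\delta_2\ge16n^2-6n\ge1+r_0$.

**Case 2: levels $n$ and $n+1$.** Write $x_0=u$ and $y_0=\{u,v\}$. The vertex $u$ and the members of $E_0$ containing it form a clique, which gives gain $s$.

The other moves of $y$ in coordinate 0 lead to the points $z(u')$, for $u'\in V_n\setminus\{u\}$, where $z(v)=v$ and $z(u')=\{u',v\}$ otherwise. The point $z(u')$ is within distance 1 of $u'$, and within distance 2 of every point of $V_{n-1}$.

Match each of the $\ell_n$ moves $u\to u'$ within $V_n$ with the move to $z(u')$, with non-negative gain. By (10), the other $s-1-\ell_n$ moves to points $z(u')$ can be matched with distinct downward moves of $x$. Each downward move of $x$, matched or not, then contributes at least $-1$. Leave the $s_1$ upward moves of $y$ unmatched.

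The total is at least $s-w_{n-1}-s_1=1$, and the degrees agree.

**Case 3: levels $n+j$ and $n+j+1$, where $1\le j\le n$.** Write $x_j=u$ and $y_j=\{u,v\}$. The vertex $u$ and the members of $E_j$ containing it form a clique, which gives gain $s_j+1$. Match each move $u\to u'$ within a side with $\{u,v\}\to\{u',v\}$, with gain 0. Leave the move $\{u,v\}\to v$ and the two downward moves of $x$ unmatched; they contribute at least $-3$.

If $j<n$, there remain $s_{j+1}$ switches of $x$ and $s_{j+1}$ upward moves of $y$, all in coordinate $j+1$. Match the switch $x_{j+1}\to z$ with the move $x_{j+1}\to\{x_{j+1},z\}$. Both resulting vertices are adjacent to the vertex obtained from $y$ by setting coordinate $j+1$ equal to $z$. So each such pair has gain at least $-1$.

The total is at least $s_j-s_{j+1}-2\ge2$, and the degrees differ by 1.

*Edges within a level.* Here the degrees agree, and all moves outside coordinate $j$ belong to parallel pairs.

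**Case 4: $j=0$ and $x_0,y_0\in V_k$.** Downward moves lead to common neighbours, and so do upward moves if $k<n$. If $k=n$, then $\{x_0,y_0\}$ is a common neighbour, and we match $\{x_0,v\}$ with $\{y_0,v\}$ for all other $v$, with gain 0.

If $k=1$, the clique $V_1$ gives a further gain $w_1$. If $k\ge2$, match the moves within $V_k$ arbitrarily. Each such pair ends at distance at most 2, so the total is at least $w_{k-1}-\ell_k\ge1$.

**Case 5: $x_j=\{u,v\}$ and $y_j=\{u,v'\}$.** The members of $E_j$ containing $u$ form a clique with at least 8 vertices. If $j=0$, then $\{v,v'\}$ is a further common neighbour. Match the other moves within $E_j$ by $\{u',v\}\leftrightarrow\{u',v'\}$, with gain 0. At most four downward moves remain, so the total is at least 4.

**Case 6: $j\ge1$ and $x_j,y_j$ lie on the same side of $U_j$.** That side gives gain $s_j$. Any switches in coordinate $j$ lead to common neighbours. Any upward moves in coordinate $j$ are matched by $\{x_j,v\}\leftrightarrow\{y_j,v\}$, with gain 0. The total is at least $s_j$.

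**Case 7: $xy$ is a switch.** All moves in coordinate $j$ lie in a clique with $2s_j$ vertices. A parallel pair ends at a switch unless it takes coordinate $j-1$ into $E_{j-1}$. Since $j\ge2$, there are at most $s_{j-1}$ such pairs. After one of them, the two vertices have a common neighbour with $j$-th coordinate $\{x_j,y_j\}$. The total is at least $2s_j-s_{j-1}=s_j-4\ge4$. ∎

### 4.4 End of the proof of Theorem 3

Let $d\ge3600$ and $n=\lfloor\sqrt d/15\rfloor$. Then $n\ge4$ and $d\ge225n^2\ge4M+2$. Lemmas 7 and 8 give a connected $d$-regular simple graph $G^*$ with $\kappa\ge1/d$.

Give each vertex $(x,i)$ of $G^*$ the level of $x$. Under simple random walk, the level is a birth–death chain whose jump probabilities are the entries of the table divided by $d$. A function of the level has the same entropy and Dirichlet forms in both chains. It therefore suffices to bound $t_{\rm MLS}$ from below for this birth–death chain.

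Level $k\le n$ of $G$ has $w_k\prod_{j=1}^n2s_j$ vertices, and $16n^2\le w_k\le20n^2$. So Lemma 6 applies to $A=\{1,\dots,n\}$ with $a=20n^2/d$. The top level has $\binom s2\prod_{j=1}^ns_j^2$ vertices, so
$$\frac1{\pi(A)}\ge\frac{s-1}{2n}\prod_{j=1}^n\frac{s_j}2\ge n!.$$
Since $3\le\log n!\le n^2$, Lemma 6 gives
$$t_{\rm MLS}\gtrsim d\log n!\gtrsim d^{3/2}\log d.$$
Hence $\kappa\,t_{\rm LS}\ge4\kappa\,t_{\rm MLS}\gtrsim\sqrt d\log d$. ∎
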